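\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hh}{\tfrac12}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\d}{\mathrm{d}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title{Zero-free discs and the argument of zeta and $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11M26, 11M41, 41A30}
\keywords{Riemann zeta-function, automorphic $L$-functions, extremal functions, conformal mapping}

\begin{abstract}
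Write $\pi S(t)$ for the argument of $\zeta(\frac12+it)$. The inequality $|S(t)|\le(\frac14+o(1))\log t/\log\log t$ is known on the Riemann hypothesis. We prove it assuming only that $\zeta(s)$ has no zeros in a single disc, tangent to the critical line at $\frac12+it$, whose radius tends to infinity arbitrarily slowly. A disc of fixed radius greater than $\frac14$ gives a bound of the same order with an explicit constant. Both statements follow from an unconditional inequality. We extend this inequality to a general class of $L$-functions, within which we show that the constant is optimal for radii up to $20$. For Maass forms, we lower the constant in the conditional bound for the argument from $\frac{39}{128}$ to $\frac27$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\rho=\beta+i\gamma$ run over the nontrivial zeros of the Riemann zeta-function, listed with multiplicity. When $t>0$ is not one of the ordinates $\gamma$, put
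\[
S(t)=\frac1\pi\arg\zeta(\hh+it)=-\frac1\pi\int_{1/2}^\infty \im\frac{\zeta'}{\zeta}(\sigma+it)\,\d\sigma ,
\]
and at an ordinate let $S(t)$ be the mean of the one-sided limits $S(t\pm0)$. Up to $O(1/t)$, this is the difference between the number of zeros with $0<\gamma\le t$ and the smooth function $\frac{t}{2\pi}\log\frac{t}{2\pi e}+\frac78$.

Littlewood \cite{L} showed that the Riemann hypothesis (RH) implies $S(t)\ll\log t/\log\log t$. Goldston and Gonek \cite{GG} obtained the constant $\frac12+o(1)$, and Carneiro, Chandee and Milinovich \cite{CCM1}, \cite[Theorem 1]{CCM2} proved that, on RH,
\begin{equation}\label{CCM}
|S(t)|\le\left(\frac14+O\Big(\frac{\log\log\log t}{\log\log t}\Big)\right)\frac{\log t}{\log\log t}.
\end{equation}
Carneiro, Chirre and Milinovich \cite{CChM} later removed the factor $\log\log\log t$. Littlewood's order of magnitude is known under weaker assumptions. Ramachandra and Sankaranarayanan \cite{RS} obtained it, with an unspecified constant, from RH for the zeros with $|\gamma-t|\le C\log\log\log t$, where $C$ is large. Inoue \cite{I} derived bounds of Littlewood's type from zero density conditions in short intervals.

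We show that \eqref{CCM} depends on much less than RH. The hypothesis of our first theorem concerns a bounded region, and it does not require any zero to lie on the critical line.

\begin{theorem}\label{thm1}
Let $R>\frac14$, and define $\alpha\in(0,\pi)$ by $\cos\alpha=1-\frac1{2R}$. If $t$ is large and $\zeta(s)$ has no zeros in the disc $|s-(\frac12+R+it)|<R$, then
\[
|S(t)|\le\left(\frac{\alpha}{4\sin\alpha}+O\Big(\frac{\log\log\log t}{\log\log t}\Big)\right)\frac{\log t}{\log\log t}.
\]
The estimate is uniform for $R\ge R_0$, for any fixed $R_0>\frac14$.
\end{theorem}

Since $\alpha/\sin\alpha=1+O(1/R)$, the constant is $\frac14+o(1)$ whenever $R\to\infty$ with $t$. At $R=\frac12$ the hypothesis says that no zero is closer than $\frac12$ to the point $1+it$. The constant is then $\pi/8=0.3926\ldots$, which is smaller than the one obtained in \cite{GG} from all of RH.

Theorem \ref{thm1} is a special case of an unconditional inequality. To state it, write $z=x+iy$ and consider the discs and half-strips
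\[
\mathcal D_R=\{z:|z-R|<R\},\qquad \mathcal W_H=\{z:x>0,\ |y|<H\}.
\]
With $\alpha$ as above, set
\[
\kappa(\mathcal D_R)=\frac{\sin\alpha}{\alpha},\qquad \kappa(\mathcal W_H)=\prod_{n=1}^\infty\tanh^2(\pi nH).
\]

\begin{theorem}\label{thm2}
Fix $R_0>\frac14$ and $H_0>0$. Let $D=\mathcal D_R$ with $R\ge R_0$, or $D=\mathcal W_H$ with $H\ge H_0$. For large $t$, put $s_0=\frac12+it$ and $\ell=\log\log t$. Then, uniformly in $D$,
\begin{equation}\label{main}
|S(t\pm0)|\le\frac{1}{4\kappa(D)}\frac{\log t}{\ell}+O\Bigg(\frac{\log t\,\log\ell}{\ell^2}+\sum_{\rho\in s_0+D}\frac{(\log t)^{2\beta-1}-1}{1+\ell^2|\rho-s_0|^2}\Bigg).
\end{equation}
The factor $\log\ell$ can be omitted if $R\ge\ell^6$ or $H\ge\ell^3$.
\end{theorem}

On RH the sum is empty, so Theorem \ref{thm2} contains \eqref{CCM} and its refinement in \cite{CChM}. Assuming RH only for the zeros with $|\gamma-t|<1$, it gives the constant $0.2519$. It also shows that \eqref{CCM} cannot fail substantially unless RH fails many times nearby. Granville and Soundararajan \cite{GS} proved a result in this spirit for character sums.

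\begin{corollary}\label{cor}
Let $\frac12<\Theta\le1$ be such that $\zeta(s)\ne0$ for $\re s>\Theta$, and let $0<\varepsilon\le\frac12$. If $t\ge t_0(\varepsilon)$ and $|S(t)|\ge(\frac14+\varepsilon)\log t/\log\log t$, then
\[
\#\big\{\rho:\ \beta>\hh,\ |\gamma-t|<\log(1/\varepsilon)\big\}\ \gg_\Theta\ \varepsilon\,(\log t)^{2-2\Theta}\log\log t .
\]
\end{corollary}

According to the preprint \cite{O} one may take $\Theta=\frac78$, and then there are more than $(\log t)^{1/4}$ such zeros. None of our proofs uses that preprint.

The proof in \cite{CCM2} applies the Guinand--Weil formula to Beurling--Selberg majorants. These are exponentially large off the real axis, so the sign of the sum over zeros is lost without RH. We instead realize the error in Beurling's approximation to $\sgn(x)$ as the real part of an analytic function on a slit plane. We compose this function with a conformal map that sends the complement of $D$ into the left half-plane, and integrate it against $\zeta'/\zeta$ around a rectangle. Outside $D$ the real part can be negative. The symmetry of the zeros in the critical line shows that this does not affect the leading constant. Test functions whose real part is nonnegative on a half-plane are familiar from the work of Heath-Brown \cite{HB}, and conformal invariants were used by Hall and Hayman \cite{HH} to study gaps between zeros.

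Section \ref{sec:L} extends Theorem \ref{thm2} to other $L$-functions. There we also improve the constant $\frac14+\frac\vartheta2$ of \cite[Theorem 5]{CCM2}, in which $\vartheta$ is an exponent towards the Ramanujan conjecture. For $\mathrm{GL}(2)$ we replace $\frac{39}{128}$ by $\frac27$. For $\mathrm{GL}(m)$ we reach $\frac14$, given also a zero-free disc for the Rankin--Selberg $L$-function.

We do not lower the constant $\frac14$ on RH, and we do not prove \eqref{CCM} unconditionally. One might hope at least that a fixed disc would give $\frac14$. Section \ref{sec:sharp} shows that, in the class of Section \ref{sec:L}, the constant $1/(4\kappa(D))$ is best possible for $R\le20$ and $H\le4$, and that the condition $R>\frac14$ is necessary.

\section{Extremal functions and conformal maps}

Beurling's majorant and minorant of $\sgn(x)$ are $B\pm K$, where
\[
B(x)=\Big(\frac{\sin\pi x}{\pi}\Big)^2\bigg\{\sum_{n\in\mathbb Z}\frac{\sgn(n)}{(x-n)^2}+\frac2x\bigg\},\qquad K(x)=\Big(\frac{\sin\pi x}{\pi x}\Big)^2 .
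\]
From Vaaler \cite[Lemma 5 and Theorem 6]{V} we know that
\begin{equation}\label{Vaaler}
|B(x)-\sgn(x)|\le K(x)\qquad\text{and}\qquad B'(x)=4\int_0^1 j(u)\cos(2\pi ux)\,\d u ,
\end{equation}
where $j(u)=\pi u(1-u)\cot\pi u+u$. For $x\ge1$, Euler--Maclaurin summation gives
\begin{equation}\label{odd}
B(x)-1=\Big(\frac{\sin\pi x}{\pi}\Big)^2\bigg\{\frac2x-\frac1{x^2}-2\sum_{n\ge1}\frac1{(x+n)^2}\bigg\}\ll x^{-3}.
\end{equation}

\begin{lemma}\label{kernel}
For $\theta\in\{-1,0,1\}$ there is an analytic function $W_\theta$ on $\CC\setminus[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] $W_\theta(w)=\frac2w+\frac{2\theta}{\pi i}\log(-w)+E_\theta(w)$, where the logarithm is principal, $E_\theta$ is entire and $E_0(0)=1$.
\item[(ii)] $W_\theta(w)\ll(1+|e^w|)/|w|^2$.
\item[(iii)] $\re W_\theta(i\tau)\ge0$ for real $\tau\ne0$. Equivalently, $\re E_\theta(i\tau)\ge\theta\sgn(\tau)$.
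\item[(iv)] If $\re w\le0$, then $\re W_\theta(w)\ge-O\big(|\re w|/|w|^3\big)$.
\item[(v)] If $\re w\ge0$, then $\re W_\theta(w)\ge-O\big((|e^w|-1)/|w|^2\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $j$ is smooth on $[0,1]$, with $j(0)=1$ and $j'(0)=j(1)=j'(1)=0$. Three integrations by parts therefore give
\[
\frac{2}{\pi i}\bigg(\int_0^1j(u)e^{uw}\,\d u+\frac1w\bigg)\ll\frac{1+|e^w|}{|w|^3}.
\]
Let $A(w)$ be the primitive of the left-hand side on $\CC\setminus[0,\infty)$ that tends to zero as $w\to-\infty$. It then tends to zero at infinity in every half-plane $\re w\le x_0$. Integrating along a vertical ray that leads away from the real axis, we get $A(w)\ll(1+|e^w|)/|w|^2$. Define
\[
W_\theta(w)=\frac{2(e^w-1)}{w^2}+\theta A(w).
\]
Then (i) and (ii) hold, and $W_\theta'$ also satisfies the bound (ii) for $|w|\ge1$.

By \eqref{Vaaler}, the functions $\re A(i\tau)$ and $B(\tau/2\pi)-\sgn(\tau)$ have the same derivative for $\tau\neq0$. Both vanish at $\pm\infty$, so they are equal. Hence
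\[
d(\tau):=\re W_\theta(i\tau)=K(\tau/2\pi)+\theta\big\{B(\tau/2\pi)-\sgn(\tau)\big\}\ge0,
\]
which is (iii). Moreover $\int_\R d=2\pi$ and $d(\tau)\ll\tau^{-2}$, and \eqref{odd} shows that $\int_{-T}^T\tau\,d(\tau)\,\d\tau\ll1$ for all $T>0$.

The harmonic function $\re(W_\theta(w)-2/w)$ is bounded in the left half-plane, so it is the Poisson integral of $d$. Thus, for $w=-a+iv$ with $a>0$,
\[
\re W_\theta(w)=\frac a\pi\int_{-\infty}^\infty\bigg(\frac1{|w-i\tau|^2}-\frac1{|w|^2}\bigg)d(\tau)\,\d\tau .
\]
The expression in parentheses is at least $(2v\tau-\tau^2)/|w|^4$, by the convexity of $u\mapsto1/u$. It is also at least $-1/|w|^2$. Using the first bound for $|\tau|\le|w|$ and the second for $|\tau|>|w|$, we obtain (iv).

Part (v) follows from (ii) if $\re w\ge1$. If $0\le\re w<1$, then
\[
\re W_\theta(w)\ge\re W_\theta(i\im w)-O\big(\re w/|w|^2\big).
\]
This follows from the bound for $W_\theta'$ when $|\im w|\ge1$, and from (i) when $|\im w|<1$. Now apply (iii).
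\end{proof}

Fix $\varepsilon_0>0$, on which implied constants may depend from now on. Let $\frac14\le b\le3$. We call the pair $(D,b)$ \emph{admissible} if $D=\mathcal D_R$ with $R\ge\frac b2+\varepsilon_0$, or $D=\mathcal W_H$ with $H\ge\varepsilon_0$. The line $x=b$ meets $D$ in a chord with endpoints $b\pm ih$, where $h=\sqrt{b(2R-b)}$ or $h=H$ respectively. In both cases $h\gg1$. Put
\[
\kappa_b=\kappa_b(D)=\kappa\big(\tfrac1{2b}D\big).
\]
The defining formulas show that $1\ll\kappa_b\le1$, that $\kappa_b=1+O(h^{-2})$, and that $\partial\kappa_b/\partial b\ll1$.

For a disc, let $\Omega$ be the plane slit along $\{b+iy:|y|\ge h\}$, and let $I=[h+3,h+4]$. For a half-strip, let $\Omega=\{|y|<h\}$ and $I=[h-2\Delta^{-2},h-\Delta^{-2}]$, where $\Delta$ is a large parameter.

\begin{lemma}\label{map}
For each admissible pair there is a univalent function $\psi$ on $\Omega$ with the following properties.
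\begin{enumerate}
\item[(i)] $\psi(0)=0$ and $\psi'(0)=\kappa_b$. The function $\psi$ is real and increasing on $\R$, and $\im\psi(z)$ has the sign of $y$.
\item[(ii)] On the chord, $\re\psi=b$. For $z\in\Omega$ with $x<b$, we have $0<\re\psi(z)\le x$ if $z\in D$, and $\re\psi(z)\le0$ if $z\notin D$.
\item[(iii)] $|\psi(z)|\gg\min(|z|,h)$ on $\Omega$, and $\psi(z)=\kappa_bz+O(|z|^2/h)$ for $|z|\le h/2$.
\item[(iv)] $\re\psi(x\pm iY)\le O(1/\Delta)$ for $Y\in I$ and $x\le b-1/\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\re\psi$ will be the bounded harmonic function on $D\cap\{x<b\}$ that equals $b$ on the chord and $0$ on the rest of the boundary. The inequality $\re\psi\le x$ then follows from the maximum principle.

For a disc, let $\cos\alpha=1-b/R$, so that $h=R\sin\alpha$ and $b/h=\tan(\alpha/2)$. Take
\[
\psi(z)=b+\frac{2b}{\alpha}\arctan\frac{z-b}{h}.
\]
Then $\psi(0)=0$ and $\psi'(0)=(\sin\alpha)/\alpha$. The level curves of $\re\psi$ are the circular arcs joining $b\pm ih$, which gives (ii). Since $|y|<\max(h,b)$ on $D\cap\{x<b\}$, part (iv) follows from (ii).

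For a half-strip, map the rectangle $D\cap\{x<b\}$ conformally onto the strip $0<\re\psi<b$, sending $0$ to $0$ and $b\pm iH$ to $\pm i\infty$. Repeated reflection in the vertical sides extends $\psi$ univalently to $\Omega$ and gives (ii). In the rectangle, the maximum principle yields $\re\psi\le\frac{2b}\pi\arctan\frac{H\mp y}{b-x}$, which gives (iv). To compute $\psi'(0)$, put $v=\pi b/2H$ and let $\chi$ be the nontrivial character modulo $4$. Separation of variables gives
\[
\psi(z)=\frac{4b}\pi\sum_{n\ge1}\frac{\chi(n)}n\frac{\sinh(nvz/b)}{\sinh nv}\qquad(|x|<b,\ |y|<H).
\]
By Jacobi's two-square theorem and Poisson summation,
\[
\psi'(0)=\frac{4v}\pi\sum_{n\ge1}\frac{\chi(n)}{\sinh nv}=\frac{2v}\pi\bigg(\sum_{n\in 2\mathbb Z+1}e^{-n^2v/2}\bigg)^2=\bigg(\sum_{n\in\mathbb Z}(-1)^ne^{-\pi Hn^2/b}\bigg)^2 .
\]
This equals $\kappa_b$, by Gauss's identity $\sum_{n\in\mathbb Z}(-1)^nq^{n^2}=\prod_{n\ge1}\frac{1-q^n}{1+q^n}$.

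In both cases the rest of (i) follows from univalence and the symmetry $\psi(\bar z)=\overline{\psi(z)}$. Part (iii) follows from Koebe's growth and one-quarter theorems, because $\Omega$ contains the disc $|z|<h$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

The main step is a lemma about entire functions whose zeros are symmetric in the imaginary axis.

\begin{lemma}\label{key}
Let $\Xi$ be an entire function of order at most $1$ with $|\Xi(-\bar z)|=|\Xi(z)|$. Suppose that its zeros lie in $|x|\le\frac12$ and that none is real, and put $F=\Xi'/\Xi$. Let $\Delta$ be large, let $c>\frac12$ and $b=c+1/\Delta$, and let $(D,b)$ be admissible. Suppose that $0\le Q\le M$ and that
\begin{gather}
F(z)\ll M\log(2+|y|)\qquad(c\le x\le4),\label{A}\\
\int_{c-iY}^{c+iY}W_\theta(\lambda\psi(z))\,\big(F(z)-Q\big)\,\d z\ll\frac M{\lambda^2}\qquad\big(1\le\lambda\le\Delta,\ Y\in I,\ \theta\in\{-1,0,1\}\big).\label{B}
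\end{gather}
Define
\[
\mathcal S=-\frac1\pi\int_0^c\im F(x)\,\d x,\qquad \omega=1+\frac{\log\Delta}h,\qquad \E(\lambda)=\sum_{\substack{\Xi(z)=0\\ z\in D}}\frac{e^{\lambda\re\psi(z)}-1}{1+\lambda^2|z|^2}.
\]
Then
\[
|\mathcal S|\le\frac{Q}{\kappa_b\Delta}+O\Big(\frac{M\omega}{\Delta^2}+\E(\Delta)\Big).
\]
\end{lemma}

\begin{proof}
The symmetry of $\Xi$ gives $F(-\bar z)=-\overline{F(z)}$, so $\re F(0)=0$. Hadamard's theorem then gives $\re F(z)=\sum_a\re\frac1{z-a}$, where $a$ runs over the zeros. Taking $z=4+iy$ and using \eqref{A}, we get
\begin{equation}\label{count}
\sum_a\frac1{1+(y-\im a)^2}\ll M\log(2+|y|).
\end{equation}
Comparing $F(z)$ with $F(4+iy)$, we deduce that
\[
F(z)=\sum_{|\im a-y|\le1}\frac1{z-a}+O\big(M\log(2+|y|)\big)\qquad(|x|\le4).
\]
The mean of $\int_{-c}^c|x\pm iY-a|^{-1}\d x$ over $Y\in I$ is $O(\log\Delta)$. We may therefore fix $Y\in I$ such that $\Xi$ has no zeros on the lines $y=\pm Y$ and
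\begin{equation}\label{top}
\int_{-c}^c|F(x\pm iY)-Q|\,\d x\ll M\log(2+h)\log\Delta .
\end{equation}
Let $\mathcal R$ be the rectangle $|x|\le c$, $|y|\le Y$. It lies in $\Omega$, and $|\psi(z)|\gg|z|$ on it by Lemma \ref{map} (iii).

\subsubsection*{A local explicit formula}
Let $1\le\lambda\le\Delta$. Apply the residue theorem to $W_\theta(\lambda\psi(z))(F(z)-Q)$ on $\mathcal R$, slit along $[0,c]$ and indented at $0$. By Lemma \ref{kernel} (i), the first factor is $2/(\kappa_b\lambda z)+O(\log(1/|z|))$ as $z\to0$. Its value on the upper edge of the slit minus its value on the lower edge is $-4\theta$. Hence
\[
\sum_{\substack{\Xi(z)=0\\ z\in\mathcal R}}W_\theta(\lambda\psi(z))=\frac1{2\pi i}\int_{\partial\mathcal R}W_\theta(\lambda\psi)(F-Q)\,\d z-\frac{2\theta}{\pi i}\int_0^c(F(x)-Q)\,\d x-\frac{2(F(0)-Q)}{\kappa_b\lambda}.
\]
The right side of $\partial\mathcal R$ contributes $O(M/\lambda^2)$ by \eqref{B}. On the other three sides $W_\theta(\lambda\psi)\ll(\lambda|z|)^{-2}$, by Lemma \ref{kernel} (ii) and Lemma \ref{map} (ii), (iv). The left side thus contributes $O(M/\lambda^2)$, by \eqref{A} and symmetry. The horizontal sides contribute $O(M\omega/\lambda^2)$, by \eqref{top}. Taking real parts, we find that
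\begin{equation}\label{formula}
\sum_{\substack{\Xi(z)=0\\ z\in\mathcal R}}\re W_\theta(\lambda\psi(z))=2\theta\mathcal S+\frac{2Q}{\kappa_b\lambda}+O\Big(\frac{M\omega}{\lambda^2}\Big).
\end{equation}

\subsubsection*{The contribution of a pair of zeros}
Let $z\in\mathcal R$ be a zero. Then $z^*=-\bar z$ is a zero of the same multiplicity. Put
\[
w=\lambda\psi(z),\qquad w^*=\lambda\psi(z^*),\qquad p=\max(0,\re w,\re w^*).
\]
With $r_0=\min(1,h/2)$, define
\[
e_\lambda(z)=\frac1{h\lambda(1+\lambda|z|)}\quad\text{if }|z|\le r_0,\qquad e_\lambda(z)=\frac1{\lambda^2|z|^2}\quad\text{if }|z|>r_0 .
\]
We claim that
\begin{equation}\label{pair}
\re W_\theta(w)+\re W_\theta(w^*)\ge-O\Big(e_\lambda(z)+\frac{e^p-1}{1+\lambda^2|z|^2}\Big).
\end{equation}
We claim also that $1$ may be added to the right-hand side when $\theta=0$ and $\lambda|z|\le\delta$, where $\delta\le r_0$ is a small positive constant.

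For $|z|>r_0$, inequality \eqref{pair} follows from Lemma \ref{kernel} (ii). Suppose that $|z|\le r_0$. Lemma \ref{map} (iii) gives $\re w+\re w^*\ll\lambda|z|^2/h$, and so
\begin{equation}\label{small}
|\re w|,\ |\re w^*|\le p+O(\lambda|z|^2/h).
\end{equation}
If $\lambda|z|\ge1$, then \eqref{pair} follows from \eqref{small} and Lemma \ref{kernel} (iv), (v).

If $\lambda|z|<1$, then Lemma \ref{map} (i), (iii) give
\[
\frac1w=\frac1{\kappa_b\lambda z}+O\Big(\frac1{h\lambda}\Big),\qquad\arg(-w)=\arg(-z)+O\Big(\frac1{h\lambda}\Big),
\]
and likewise for $w^*$. Now $\re(1/z+1/z^*)=0$ and $\arg(-z)+\arg(-z^*)=-\pi\sgn(y)$. By Lemma \ref{kernel} (i), the left-hand side of \eqref{pair} is therefore
\[
\re E_\theta(w)+\re E_\theta(w^*)-2\theta\sgn(y)+O\Big(\frac1{h\lambda}\Big).
\]
Since $w$ is bounded, Lemma \ref{kernel} (iii) gives $\re E_\theta(w)\ge\theta\sgn(y)-O(|\re w|)$, and likewise for $w^*$. Together with \eqref{small}, this proves \eqref{pair}. If $\theta=0$ and $\lambda|z|\le\delta$, then $\re E_0(w)$ and $\re E_0(w^*)$ are at least $\frac12$. This proves the second claim.

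\subsubsection*{Zeros near the origin}
Let $n(r)$ count the zeros with $|z|\le r$. Sum \eqref{pair} over the zeros in $\mathcal R$. The terms involving $p$ contribute $O(\E(\lambda))$, by Lemma \ref{map} (ii). We have $\E(\lambda)\le(\Delta/\lambda)\E(\Delta)$, because
\[
e^{\lambda u}-1\le\frac\lambda\Delta\,(e^{\Delta u}-1)\quad(u\ge0)\qquad\text{and}\qquad 1+\Delta^2|z|^2\le\frac{\Delta^2}{\lambda^2}\,(1+\lambda^2|z|^2).
\]
Also $\sum e_\lambda(z)\ll M/\lambda$ by \eqref{count}. Taking $\theta=0$ in \eqref{formula} and using the second claim, we obtain
\[
\lambda\, n(\delta/\lambda)\ll M+\frac{M\omega}\lambda+\Delta\,\E(\Delta)\qquad(1\le\lambda\le\Delta).
\]
We use this for $\lambda=\Delta,\Delta/2,\Delta/4,\dots$ while $\lambda\ge1$, and we use \eqref{count} for the zeros with $|z|>\delta/2$. This gives the sharper estimate
\[
\sum_{\Xi(z)=0}e_\Delta(z)\ll\frac M{\Delta^2}+\frac1{h\Delta^2}\sum_{\lambda=\Delta/2^k\ge1}\lambda\,n(\delta/\lambda)\ll\frac{M\omega}{\Delta^2}+\E(\Delta).
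\]
Finally, take $\lambda=\Delta$ and $\theta=\pm1$ in \eqref{formula} and \eqref{pair}. We get
\[
\pm2\mathcal S+\frac{2Q}{\kappa_b\Delta}\ge-O\Big(\frac{M\omega}{\Delta^2}+\E(\Delta)\Big),
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $R\le\ell^6$ or $H\le\ell^3$. Indeed, shrinking a larger region to this size changes $\kappa(D)$ by $O(\ell^{-6})$ and does not increase the sum in \eqref{main}.

Suppose first that $t$ is not an ordinate. Put $s=s_0+z$ and
\[
\Xi(z)=s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s).
\]
We apply Lemma \ref{key} with $Q=\frac12\log t$, $M=\log t$ and $c=\frac12+1/\Delta$, where $\ell\le\Delta\le2\ell$ is chosen below. Note that $\kappa_b=\kappa(D)+O(1/\ell)$. We have $(\zeta'/\zeta)(s)\ll\Delta$ for $x\ge c$, so \eqref{A} follows from Stirling's formula. The same formula gives
\begin{equation}\label{Fzeta}
F(z)-Q=\frac{\zeta'}\zeta(s)+O(1)\qquad(0\le x\le4,\ |y|\le t/2).
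\end{equation}
In particular $S(t)=\mathcal S+O(\Delta)$. On the line $x=c$, Lemmas \ref{kernel} and \ref{map} give
\begin{equation}\label{right}
W_\theta(\lambda\psi(z))\ll\frac{e^{c\Delta}}{\lambda^2|z|^2}.
\end{equation}
The integral in \eqref{B} is therefore $O(\Delta e^{\Delta/2}/\lambda^2)$, and \eqref{B} holds with $\Delta=2\ell-2\log\ell$. Since $\re\psi(z)\le x$ at the zeros in $D$, the quantity $\E(\Delta)$ is at most the sum in \eqref{main}. Lemma \ref{key} now gives \eqref{main}.

Next suppose that $R=\ell^6$ or $H=\ell^3$, so that $h\asymp\ell^3$ and $\omega\ll1$. To remove the factor $\log\ell$ it suffices to verify \eqref{B} for $\Delta=2\ell$. Put $X=e^\Delta=M^2$. By \eqref{right}, the range $|y|>\Delta$ and the term $O(1)$ in \eqref{Fzeta} each contribute $O(\sqrt X/\lambda^2)$. In the range $|y|\le\Delta$ we insert the Dirichlet series for $\zeta'/\zeta$.

For $\frac14\le x\le1$ and $|y|\le\Delta$, Lemma \ref{map} (iii) gives $\re\psi(z)\le x+O(1/\Delta)$, whence $W_\theta(\lambda\psi(z))\ll X^x/(\lambda|z|)^2$. In the $n$th term, move the upper and lower halves of the path to the line $x=\frac14$ if $n\le X$, and to the line $x=1$ if $n>X$. The jump across the real axis contributes $O(n^{-1/4})$ in the first case and $O(n^{-c})$ in the second. Altogether
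\[
\int_{c-i\Delta}^{c+i\Delta}W_\theta(\lambda\psi(z))\,n^{-z}\,\d z\ll\frac1{\lambda^2}\bigg(\min\Big\{\Big(\frac Xn\Big)^{1/4},\frac Xn\Big\}+\frac1{\Delta^2}\Big(\frac Xn\Big)^c\bigg).
\]
Multiply by $\Lambda(n)/\sqrt n$, where $\Lambda$ is the von Mangoldt function, and sum using Chebyshev's bound. The result is $O(\sqrt X/\lambda^2)$, as required.

If $t$ is an ordinate, keep $D$ and $\Delta$ fixed, apply the above at heights $t'$ near $t$, and let $t'\to t\pm0$. This is permissible because $\E(\Delta)$ is continuous in $t'$, as $\re\psi$ tends to zero at the points of $\partial D$ with $x\le\frac12$.
\end{proof}

Theorem \ref{thm1} is the case of Theorem \ref{thm2} in which $D=\mathcal D_R$ and the sum is empty.

\begin{proof}[Proof of Corollary \ref{cor}]
Take $D=\mathcal W_H$ with $H=\log(1/\varepsilon)$. The theta series in the proof of Lemma \ref{map} shows that $\kappa(D)\ge(1-2\varepsilon^{2\pi})^2$, so $1/(4\kappa(D))\le\frac14+\frac\varepsilon2$. The sum in \eqref{main} must therefore be $\gg\varepsilon(\log t)/\ell$. Since $e^{2u}/(1+u^2)$ is increasing, each of its terms is $\ll_\Theta(\log t)^{2\Theta-1}/\ell^2$.
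\end{proof}

\section{Extension to other $L$-functions}\label{sec:L}

We work in the setting of \cite[Section 4]{CCM2}, except that we do not prescribe the shape of the Euler factors. Let $L(s,\pi)$ be a Dirichlet series with first coefficient $1$ such that
\[
-\frac{L'}L(s,\pi)=\sum_{n\ge2}\frac{\Lambda_\pi(n)}{n^s},
\]
with both series absolutely convergent for $\re s>1$. Suppose that there are integers $N,m\ge1$ and $0\le r\le m$, and complex numbers $\mu_j$ with $\re\mu_j>-1$, such that
\[
\xi(s,\pi)=\big(s(1-s)\big)^rN^{s/2}\prod_{j=1}^m\Gamma_\R(s+\mu_j)\cdot L(s,\pi),\qquad \Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2),
\]
is entire of order $1$ and equals $\overline{\xi(1-\bar s,\pi)}$ up to a constant of modulus $1$. In this section $\rho=\beta+i\gamma$ denotes a zero of $\xi(s,\pi)$, and $s_0=\frac12+it$ with $t\in\R$. We define $S(t,\pi)$ in the same way as $S(t)$, and we set
\[
C(\pi)=N\prod_{j=1}^m(|\mu_j|+3),\qquad C(t,\pi)=C(\pi)(|t|+1)^m .
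\]
To treat the argument and the order of vanishing together, let
\[
S^*(t,\pi)=\max\Big\{|S(t+0,\pi)|,\ |S(t-0,\pi)|,\ \hh\ord_{s=s_0}\xi(s,\pi)\Big\}.
\]

\begin{theorem}\label{thm3}
Let $X$ be large, let $\frac12<c\le2$ and $b=c+1/\log X$, and let $(D,b)$ be admissible. Write $C=C(t,\pi)$, and suppose that
\begin{equation}\label{H}
\frac{mX^c}{2c-1}+\sum_{n\ge2}\frac{|\Lambda_\pi(n)|}{\sqrt n}\min\Big\{1,\Big(\frac Xn\Big)^c\Big\}\le\frac{\log C}{(\log X)^2}.
\end{equation}
Then
\[
S^*(t,\pi)\le\frac{\log C}{2\kappa_b(D)\log X}+O\Bigg(\frac{\log C\,\log\log X}{(\log X)^2}+\sum_{\rho\in s_0+D}\frac{X^{\beta-1/2}-1}{1+|\rho-s_0|^2(\log X)^2}\Bigg).
\]
The implied constant depends only on $\varepsilon_0$.
\end{theorem}

\noindent{\sc Remark.} Suppose that $|\Lambda_\pi(n)|\le m\Lambda(n)n^\vartheta$ with $0\le\vartheta\le1$, and that $T=\log C^{3/m}$ is large. Then \eqref{H} holds with $X^{1/2+\vartheta}=T/(\log T)^4$ and $c=\frac12+\vartheta+1/\log X$. Assuming the generalized Riemann hypothesis and letting $R\to\infty$, we recover \cite[Theorem 5]{CCM2}, with its constant $\frac14+\frac\vartheta2$ and its error term. Self-dual $L$-functions need no separate treatment.

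\begin{proof}[Proof of Theorem \ref{thm3}]
We apply Lemma \ref{key} to $\Xi(z)=\xi(s_0+z,\pi)$, with $\Delta=\log X$, $M=\log C$ and
\[
Q=\frac12\log\Big(N\prod_{j=1}^m(|it+\mu_j|+3)\Big)\le\frac M2 .
\]
Suppose first that $t$ differs from $0$, from the ordinates $\gamma$ and from the numbers $-\im\mu_j$. For $\re v\ge-1$, Stirling's formula gives $(\Gamma_\R'/\Gamma_\R)(v)=\frac12\log(v+2)-1/v+O(1)$. Hence
\begin{equation}\label{FL}
F(z)-Q=\frac{L'}L(s_0+z,\pi)+O\Big(\frac{m\log(2+|y|)}{2c-1}\Big)\qquad(c\le x\le4).
\end{equation}
Together with \eqref{H}, this gives \eqref{A}. The integral of $\im\frac1{x+v}$ over a real interval is at most $\pi$ in absolute value, so
\[
S(t,\pi)-\mathcal S\ll m+\sum_{n\ge2}\frac{|\Lambda_\pi(n)|}{n^{1/2+c}}\ll\frac M{\Delta^2}.
\]

To verify \eqref{B}, we note that
\[
\int_{c-iY}^{c+iY}W_\theta(\lambda\psi(z))\,n^{-z}\,\d z\ll\min\big\{1,(X/n)^c\big\}.
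\]
The second bound comes from \eqref{right}. For the first, move both halves of the path to the line $x=1/(2\lambda)$. On that line and on the sides $y=\pm Y$ the integrand is $O((\lambda|z|)^{-2})$, and its jump across the real axis is bounded. By \eqref{right}, \eqref{H} and \eqref{FL}, the integral in \eqref{B} is thus $O(M/\Delta^2)$. Lemma \ref{key} now gives the stated bound for $|\mathcal S|$ and $|S(t,\pi)|$.

The one-sided limits at the excluded heights are handled as in Theorem \ref{thm2}. As the height increases through $t$, the quantity $\mathcal S$ jumps by $1$ for each zero at $s_0$, and by $2$ for each zero $\beta+it$ with $\beta>\frac12$. This gives the bound for the order of vanishing.
\end{proof}

Condition \eqref{H} involves the coefficients only on average. For automorphic $L$-functions it can be verified by Rankin--Selberg theory. The use of H\"older's inequality and the symmetric fourth power below follows Li \cite{Li}, who bounded $L(1,\pi)$ in this way.

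\begin{theorem}\label{thm4}
For every $\varepsilon>0$ there is an $R$ with the following property. Let $\pi$ be a unitary cuspidal automorphic representation of $\mathrm{GL}(m)$ over $\mathbb Q$, where $m\ge2$, and let $C(t,\pi)$ be large in terms of $m$ and $\varepsilon$. If $\xi(s,\pi)$ has no zeros in $s_0+\mathcal D_R$, then
\[
S^*(t,\pi)\le\Big(\frac14+\varepsilon\Big)\frac{\log C(t,\pi)}{\log\log C(t,\pi)-\nu\log\log C(\pi)},
\]
where one may take
\begin{enumerate}
\item[(i)] $\nu=\frac12$ in all cases;
\item[(ii)] $\nu=\frac18$ if $m=2$;
\item[(iii)] $\nu=0$ if $\xi(s,\pi\times\tilde\pi)$ has no zeros in $\frac12+\mathcal D_R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\eta>0$ be small and then let $R\ge2$ be large. Implied constants may depend on $m$, $\eta$ and $R$. Put $C=C(t,\pi)$ and $c=\frac12+\eta$, and define $X$ by
\[
X^{c+\eta}=\frac{\log C}{(\log C(\pi))^\nu}.
\]
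Then $X\to\infty$ as $C\to\infty$. If \eqref{H} holds, Theorem \ref{thm3} gives the result with the constant $(\frac14+\eta)/\kappa_b(\mathcal D_R)+o(1)$, which is less than $\frac14+\varepsilon$. It remains to verify \eqref{H}.

Write $\Lambda_\pi(n)=\Lambda(n)a_\pi(n)$. By \cite[Lemmas 2.1--2.3]{ST}, every unitary cuspidal $\pi$ satisfies
\begin{equation}\label{ST}
\Lambda(n)|a_\pi(n)|^2\le\Lambda_{\pi\times\tilde\pi}(n),\qquad\sum_{n\ge2}\frac{\Lambda_{\pi\times\tilde\pi}(n)}{n^{1+\eta}}\ll\log C(\pi\times\tilde\pi)\ll\log C(\pi).
\end{equation}

\subsubsection*{Cases {\rm(i)} and {\rm(ii)}}
It suffices to show that
\begin{equation}\label{edge}
\sum_{n\ge2}\frac{|\Lambda_\pi(n)|}{n^{1+\eta}}\ll(\log C(\pi))^\nu ,
\end{equation}
for then the left-hand side of \eqref{H} is $O(X^{-\eta}\log C)$. With $\nu=\frac12$, this follows from \eqref{ST} and Cauchy's inequality.

Let $m=2$. We have $|a_\pi(n)|\le2n^{7/64}$ by \cite[Appendix 2]{K} and \cite{BB}. The powers of ramified primes therefore contribute $O((\log C(\pi))^{7/64})$ to \eqref{edge}, which is acceptable. Kim \cite{K} proved that $\Pi=\mathrm{Sym}^4\pi$ is automorphic on $\mathrm{GL}(5)$. If $\Pi$ is not cuspidal, then $\pi$ is of dihedral, tetrahedral or octahedral type \cite{KS}. In that case $|a_\pi(n)|\le2$ at unramified prime powers, and \eqref{edge} follows.

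Suppose that $\Pi$ is cuspidal. At an unramified prime power $n$ we have $a_\Pi(n)=a_\pi(n)^4-3u\,a_\pi(n)^2+u^2$ for some $u$ of modulus $1$, and so $|a_\pi(n)|^8\ll1+|a_\Pi(n)|^2$. The local parameters of $\Pi$ are the symmetric fourth powers of those of $\pi$, so $\log C(\Pi)\ll\log C(\pi)$. Now \eqref{edge} follows with $\nu=\frac18$ from H\"older's inequality and \eqref{ST} applied to $\Pi$.

\subsubsection*{Case {\rm(iii)}}
Let $\sigma=\frac12+R$ and $k\ge1$. As in Tur\'an's method, we differentiate the partial fraction expansion of the logarithmic derivative of $L(s,\pi\times\tilde\pi)$ to get
\[
\frac1{k!}\sum_{n\ge2}\frac{\Lambda_{\pi\times\tilde\pi}(n)(\log n)^k}{n^\sigma}=\frac1{(\sigma-1)^{k+1}}-\sum_{\varrho}\frac1{(\sigma-\varrho)^{k+1}}\ll\frac1{(R-\frac12)^k}+\frac{\log C(\pi)}{R^k}.
\]
Here $\varrho$ runs over all zeros of $L(s,\pi\times\tilde\pi)$. For the last step, the trivial zeros satisfy $|\sigma-\varrho|\ge R-\frac12$ and $\sum|\sigma-\varrho|^{-2}\ll1$. The nontrivial zeros satisfy $|\sigma-\varrho|\ge R$ by hypothesis, and $\sum|\sigma-\varrho|^{-2}\ll\log C(\pi)$.

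Choose $R$ so large that $R\log\frac{R}{R-1/2}\le c$, and put $u_k=e^{k/R}$. For $u_k\le n<u_{k+1}$, Stirling's formula gives $(R\log n)^kn^{-R}/k!\gg k^{-1/2}$. Since $\Lambda_{\pi\times\tilde\pi}(n)\ge0$, it follows that
\[
\sum_{u_k\le n<u_{k+1}}\frac{\Lambda_{\pi\times\tilde\pi}(n)}{\sqrt n}\ll\sqrt k\,\big(u_k^c+\log C\big).
\]
By \eqref{ST}, Cauchy's inequality and Chebyshev's bound,
\[
\sum_{u_k\le n<u_{k+1}}\frac{|\Lambda_\pi(n)|}{\sqrt n}\ll k^{1/4}\Big(u_k^{c-\eta/2}+u_k^{1/4}\sqrt{\log C}\Big).
\]
Summing over $k$, we see that the left-hand side of \eqref{H} is $\ll X^c+X^{1/4}\log X\sqrt{\log C}$. As $\log C=X^{1/2+2\eta}$, this is $O(X^{-\eta}\log X\log C)$, and \eqref{H} follows.
\end{proof}

\section{Sharpness of the constants}\label{sec:sharp}

Consider the $L$-functions of Section \ref{sec:L} with $m=1$, $\mu_1=0$ and large $N$ that satisfy the Chebyshev-type bound
\begin{equation}\label{Cheb}
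\sum_{n\le u}|\Lambda_\pi(n)|\le u\,(\log\log N)^2\qquad(u\ge1).
\end{equation}
For these, \eqref{H} holds with $\sqrt X=\log N/(\log\log N)^6$ and $c=\frac12+1/\log X$. If $\xi(s,\pi)$ has no zeros in $\frac12+D$, then Theorem \ref{thm3} gives
\begin{equation}\label{upper}
S^*(0,\pi)\le\Big(\frac1{4\kappa(D)}+o(1)\Big)\frac{\log N}{\log\log N}.
\end{equation}

\begin{theorem}\label{thm5}
Let $D=\mathcal D_R$ with $\frac14<R\le20$, or $D=\mathcal W_H$ with $0<H\le4$, and let $0<\varepsilon<1$. For arbitrarily large $N$ there is an $L$-function as above that has no zeros in $\frac12+D$ and satisfies
\[
\ord_{s=1/2}\xi(s,\pi)\ge\frac{1-\varepsilon+o(1)}{2\kappa(D)}\,\frac{\log N}{\log\log N}.
\]
\end{theorem}

Thus the constant in \eqref{upper} is optimal for the order of vanishing. It is also optimal for the argument, which jumps at $t=0$ by this order up to $O(1)$. Since $\kappa(\mathcal D_R)\to0$ as $R\downarrow\frac14$, a zero-free disc of radius $\frac14$ implies no bound of Littlewood's order in this class. Our examples have an Euler factor of large degree at the prime $2$. They show the limits of the hypotheses, and say nothing about the true size of $S(t)$.

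\begin{proof}
Let $P=2\pi/\log2=9.06\ldots$ be the period of $2^{iy}$. Fix a small $\delta>0$, on which implied constants may depend. Let $\mathcal K$ be the compact set obtained from the rectangle $|x|\le\frac12-\delta$, $|y|\le P/2$ by removing $D$ and its reflection in the imaginary axis. For a large integer $n$ put
\[
d=\Big\lfloor\frac{(1-\varepsilon)\,n\log2}{2\kappa(D)\log n}\Big\rfloor,\qquad J=\Big\lceil\frac{\log n}{\delta\log2}\Big\rceil .
\]
In $\R\times\CC^J$, consider
\[
V(z)=\Big(1,\big(\tfrac12(2^{kz}+2^{-k\bar z})\big)_{1\le k\le J}\Big),\qquad\mathcal B=\big\{(n,b_1,\dots,b_J):|b_k|\le2^{k/2}\big\}.
\]
Let $\mathcal C$ be the convex cone generated by $V(\mathcal K)$. It is closed, since $V(\mathcal K)$ is compact and has first coordinate $1$.

\subsubsection*{A duality argument}
We claim that $dV(0)+\mathcal C$ meets $\mathcal B$ for all large $n$. Suppose that this fails for infinitely many $n$. For each such $n$, a separating hyperplane gives a function
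\[
g(z)=g_0+\sum_{k=1}^J\big(g_k2^{kz}+\overline{g_k}\,2^{-kz}\big),\qquad g_0\in\R,
\]
such that $\re g\ge0$ on $\mathcal K$ and
\[
ng_0+2\sum_{k=1}^J|g_k|2^{k/2}<d\,g(0).
\]
On the imaginary axis $g$ is real and nonnegative, so $|g_k|\le g_0$. Hence $g(0)>0$, and we normalize so that $g(0)=1$. Then $g_0\le d/n$, and $|g|\le d\le n$ for $|x|\le\frac12$. On the imaginary axis we have $0\le g\le(2J+1)d/n\ll1$.

Let $D'$ be $\mathcal D_{R+\delta}$ or $\mathcal W_{H+\delta}$, let $b=\frac12-2\delta$, and let $\psi$ be the map of Lemma \ref{map} for $(D',b)$. For a small $\eta>0$, put
\[
U=\big(D'\cap\{x<b\}\big)\cup\{|z|<\eta,\ x>0\},\qquad\phi(z)=\psi(z)+\frac{\delta\eta z}{z+\eta}.
\]
The added term has nonnegative real part for $x\ge0$. On the half-disc its real part is at least $\delta|z|^2/4\eta$, while $\re\psi\ge-O(|z|^2)$ there. For small $\eta$ we thus have $\re\phi\ge0$ on $U$, and $\re\phi\ge b$ on the chord.

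The boundary of $U$ consists of the chord, a segment of the imaginary axis and two arcs. By the restrictions on $R$ and $H$, these arcs and their endpoints lie in the interior of $\mathcal K$. Each arc begins on the imaginary axis, where $g\ll1$. Since $\re g\ge0$ on $\mathcal K$, the Borel--Carath\'eodory inequality along a fixed chain of discs gives $g\ll1$ on both arcs. The function $g(z)n^{-\phi(z)/b}$ is bounded on $U$, and it is $O(1)$ on $\partial U$ away from the two ends of the chord. By the maximum principle,
\[
g(z)\ll n^{\re\phi(z)/b}\qquad(z\in U).
\]

Put $\tau=\phi'(0)/b=(\kappa_b(D')+\delta)/b$, and note that $g(-\bar z)=\overline{g(z)}$. By Montel's theorem, the functions $v\mapsto g(iv/\log n)$ converge along a subsequence to an entire function $f$ with $f(v)\ll e^{\tau|\im v|}$. This function is nonnegative on $\R$, and $f(0)=1$. Poisson summation and Fatou's lemma give
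\[
\frac{2\pi}\tau\le\frac{2\pi}\tau\sum_{k\in\mathbb Z}f\Big(\frac{2\pi k}\tau\Big)=\int_{-\infty}^\infty f(v)\,\d v\le\lim_{n\to\infty}\frac{Pd\log n}n=\frac{(1-\varepsilon)\pi}{\kappa(D)}.
\]
But $\tau\to2\kappa(D)$ as $\delta\to0$. For small $\delta$ this is a contradiction, and the claim follows.

\subsubsection*{Construction of the $L$-function}
By Carath\'eodory's theorem for cones, there are at most $2J+1$ points $z_j\in\mathcal K$ and weights $t_j\ge0$ with $dV(0)+\sum_jt_jV(z_j)\in\mathcal B$. Let $Z$ be the multiset consisting of $d$ copies of $0$ and, for each $j$, of $\lfloor t_j/2\rfloor$ copies of both $z_j$ and $-\bar z_j$. Then $n-O(J)\le|Z|\le n$, and
\[
\sum_{a\in Z}2^{ka}\ll J\,2^{k/2}\qquad(k\ge1).
\]
For $k\le J$ this holds by construction. For $k>J$ it holds because $n2^{k(1/2-\delta)}\le2^{k/2}$. Define
\[
L(s,\pi)=\zeta(s)\prod_{a\in Z}\big(1-2^{1/2+a-s}\big).
\]
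With $z=s-\frac12$ we have $2^{z/2}(1-2^{a-z})=2^{1+a/2}\sinh\big(\frac{z-a}2\log2\big)$. Since $Z$ is invariant under $a\mapsto-\bar a$, the functional equation holds with $N=2^{|Z|}$. The coefficients $\Lambda_\pi$ agree with $\Lambda$ except at powers of $2$, where
\[
\Lambda_\pi(2^k)=\Big(1-2^{k/2}\sum_{a\in Z}2^{ka}\Big)\log2\ll2^k\log\log N .
\]
This gives \eqref{Cheb} for large $n$. The product vanishes only on $\frac12+\mathcal K+iP\mathbb Z$, and $\zeta(s)$ has no nontrivial zeros with $|\gamma|\le14$. So there are no zeros in $\frac12+D$. The order of vanishing at $\frac12$ is at least $d$, and $\log N\sim n\log2$. This completes the proof.
\end{proof}

\section{Examples}

We close with two applications of Section \ref{sec:L}.

\begin{example}
Let $\chi$ be a primitive character modulo $q$. If $L(s,\chi)$ has no zeros in the disc $|s-1|<\frac12$, then Theorem \ref{thm3} and the remark following it give
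\[
\ord_{s=1/2}L(s,\chi)\le\Big(\frac\pi4+o(1)\Big)\frac{\log q}{\log\log q}
\]
as $q\to\infty$. If instead the nontrivial zeros with $|\gamma|<1$ lie on the critical line, then $\frac\pi4$ can be replaced by $0.504$. The constant obtained in \cite{CCM2} from the generalized Riemann hypothesis is $\frac12$.
\end{example}

\begin{example}
Let $f$ be a Hecke--Maass newform of any level and nebentypus. Assume the generalized Riemann hypothesis for $L(s,f)$ alone. Theorem \ref{thm4} (ii) gives
\[
|S(t,f)|\le\Big(\frac27+o(1)\Big)\frac{\log C(t,f)}{\log\log C(t,f)}\qquad\text{and}\qquad\ord_{s=1/2}L(s,f)\le\Big(\frac47+o(1)\Big)\frac{\log C(f)}{\log\log C(f)}
\]
as the conductors tend to infinity. For $0<u\le1$ with $\pm u$ not ordinates, the number of zeros with $|\gamma|<u$ is $\frac u\pi\log C(f)+S(u,f)-S(-u,f)+O(1)$. As in \cite[Section 5]{CCM2}, it follows that there is a zero with
\[
|\gamma|\le\Big(\frac47+o(1)\Big)\frac{\pi}{\log\log C(f)}.
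\]
Under the same hypothesis, \cite[Theorems 5 and 7]{CCM2} with $\vartheta=\frac7{64}$ give $\frac{39}{128}$ in place of $\frac27$ and $\frac{39}{64}$ in place of $\frac47$.
\end{example}

\end{document}
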